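\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ue}{\overline{U}}
\newcommand{\ub}{\bar{u}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\Pe}{\Phi_{\mathrm{even}}}
\newcommand{\Po}{\Phi_{\mathrm{odd}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A rooted construction separating the $U$-polynomial from~its~extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merino and Noble asked whether two loopless graphs can have the same
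$U$-polynomial but different extended $U$-polynomials. Markstr\"om asked
whether the $U$-polynomial determines the homomorphism polynomial of order
two. We settle both problems using connected simple graphs, and we prove
three main theorems. First, there are two graphs on $78$ vertices with equal
$U$-polynomials and different extended $U$-polynomials. Second, the
$U$-polynomial determines neither the homomorphism polynomial of order two
nor Tutte's universal $V$-function. Third, exponentially many $n$-vertex
graphs can share one $U$-polynomial while a one-variable specialization of
the homomorphism polynomial distinguishes all of them. The last proof adapts
the method of Loehr and Warrington: we fix the color of a root vertex, obtain
irreducible factors from Eisenstein's Criterion, and apply unique
factorization.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{The $U$-Polynomial and Its Extension}

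Each set $A$ of edges of a graph $G$ divides the vertices of $G$ into
connected components. The \emph{$U$-polynomial} $U_G$ of Noble and
Welsh~\cite{NW} counts the sets $A$ according to the sizes of these
components and the total number of edges in $A$. It is equivalent to
Stanley's Tutte symmetric function~\cite{Stanley} and to Brylawski's
polychromate~\cite{Bry,Sar}. It specializes to both the Tutte polynomial and
the chromatic symmetric function.

The \emph{extended $U$-polynomial} $\Ue_G$ also records how many edges of $A$
lie in each component. Merino and Noble~\cite{MN} introduced $\Ue_G$ and
proved that it is equivalent to the extended polychromate of Bollob\'as and
Riordan~\cite{BR}. It specializes to Tutte's universal
$V$-function~\cite{Tutte47}, which we write as $V_G$.

Moving a loop from one vertex to another never changes $U_G$, but it can
change $\Ue_G$. Merino and Noble left open whether the extension carries any
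new information in the absence of loops.

\begin{problem}[\cite{MN}; see also {\cite[\S 6]{Mark}}]\label{prob:MN}
Are there loopless graphs $G$ and $G'$ with $U_G=U_{G'}$ and
$\Ue_G\neq\Ue_{G'}$?
\end{problem}

Markstr\"om~\cite{Mark} found by computer that no such pair exists among
simple graphs with at most $10$ vertices. He also asked about a much smaller
invariant. For a set $X$ of vertices, let $X^c$ be its complement, let $e(X)$
be the number of edges inside $X$, and let $d(X)$ be the number of edges
joining $X$ to $X^c$. The \emph{homomorphism polynomial of order two} is
\[ \mcP_2(G)=\sum_{X\subseteq V(G)}
 x_1^{|X^c|}x_2^{|X|}\,y_{11}^{e(X^c)}y_{22}^{e(X)}y_{12}^{d(X)}. \]
This is the partition function of the general two-state spin model, and it is
determined by $\Ue_G$.

\begin{problem}[{\cite[\S 6]{Mark}}]\label{prob:Mark}
Does $U_G$ determine $\mcP_2(G)$?
\end{problem}

We show that the answer to Problem~\ref{prob:MN} is yes and the answer to
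Problem~\ref{prob:Mark} is no. All of our examples are connected simple
graphs, so the answers hold under every convention about loops and multiple
edges. Theorem~\ref{thm:small} gives a pair of $78$-vertex graphs for
Problem~\ref{prob:MN}. Theorem~\ref{thm:two} gives a larger pair with equal
$U$-polynomials, different polynomials $\mcP_2$, and different $V$-functions.
In fact, this pair is separated by the one-variable specialization
\begin{equation}\label{eq:def-f}
 f(G;q)=\sum_{X\subseteq V(G)} 2^{e(X)}3^{d(X)}q^{|X|}.
\end{equation}
Theorem~\ref{thm:many} shows that a single $U$-polynomial can belong to
exponentially many graphs whose polynomials $f(G;q)$ are all different.

\subsection{Rooted Polynomials and Irreducibility}

Our point of departure is the work of Loehr and Warrington~\cite{LW} on
rooted trees. When the color of the root is prescribed, the generating
function for proper colorings becomes a product over the branches at the
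root. Loehr and Warrington specialize the branch factors to one variable and
verify the hypotheses of Eisenstein's Criterion by counting colorings modulo
a prime. Unique factorization then recovers the branches.

We apply this method to a spin model in which an edge with differently
colored ends has weight $3$. On a connected graph, only the constant
colorings survive modulo $3$. This congruence does two jobs. In
Lemma~\ref{lem:det}, it shows that a certain determinant of rooted
polynomials is nonzero, which produces two rooted graphs that $f$ can tell
apart and $U$ cannot. In Lemma~\ref{lem:eisen}, it supplies the hypotheses of
Eisenstein's Criterion. We can then attach many copies of the two rooted
graphs to a path and recover from $f$ which one was used in each position.

\subsection{Related Work}

For a forest, $U_G$ and $\Ue_G$ are trivially equivalent. Aliste-Prieto,
Martin, Wagner, and Zamora~\cite{AMWZ} proved that the chromatic symmetric
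function of a tree already determines $\mcP_2$, which they call the
generalized degree polynomial. Constructions of graphs with equal
$U$-polynomials appear in~\cite{ACSZ,Bry}. Markstr\"om found an $8$-vertex
pair with equal $U$-polynomials and different homomorphism polynomials of
order three. His computations show that this pair has equal extended
$U$-polynomials, so it does not settle either problem above. More recently,
Kirillov, Nenashev, Shapiro, and Vaintrob~\cite{KNSV} compared $U_G$ with
their loopy polynomial, a relative of the $V$-function. They use
irreducibility to reduce that comparison to connected graphs. We know of no
earlier pair of simple graphs answering either problem.

Several ingredients of our construction come from elsewhere. The parity graph
of Section~\ref{subsec:parity} is the gadget of Cai, F\"urer, and
Immerman~\cite{CFI}. Rooted versions of the $U$-polynomial and the
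polychromate appear in~\cite{AMZ,BR}. Discarding edge sets with isolated
vertices, so that leaves behave like vertex weights, is a device from the
study of caterpillars~\cite{AZ}. The threefold rotation in
Lemma~\ref{lem:wheel} is in the spirit of Tutte's rotors~\cite{Tutte74} and
of the standard construction of pseudo-similar vertices~\cite{GK}. Our new
observation is that the parity gadget converts an identity that holds only
after discarding isolated vertices into an exact equality of
$U$-polynomials.

\subsection{Outline of Paper}

Section~\ref{sec:defs} defines the polynomials and their rooted versions.
Section~\ref{sec:parity} introduces the parity graph and solves
Problem~\ref{prob:MN}. Section~\ref{sec:two} solves Problem~\ref{prob:Mark}.
Section~\ref{sec:irred} contains the irreducibility argument and the
exponential families. Section~\ref{sec:further} gives some consequences and
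remaining questions.

\section{Definitions and Background}
\label{sec:defs}

\subsection{Edge Sets and Colorings}

From now on, all graphs are finite and simple. Given $A\subseteq E(G)$, let
$K$ range over the components of the graph $(V(G),A)$. Write $|K|$ for the
number of vertices of $K$, and write $\nu(K)=|E(K)|-|K|+1$ for its nullity.
Define
\[ \Ue_G=\sum_{A\subseteq E(G)}\ \prod_K z_{|K|,\nu(K)}. \]
The substitution $z_{a,r}\mapsto z_a(y-1)^r$ produces $U_G$, and the
substitution $z_{a,r}\mapsto s_r$ produces $V_G$. Let $\lambda(A)$ be the
integer partition formed by the sizes $|K|$. Knowing $U_G$ amounts to knowing
the number of sets $A$ with each given value of $(|A|,\lambda(A))$.

Fix a color set $\{1,\ldots,N\}$ and variables $x_i,y_i$ for $1\leq i\leq N$.
Put $t_i=y_i-1$. Let $J(i,i)=y_i$, and let $J(i,j)=1$ for $i\neq j$. A
\emph{coloring} is any function $\kappa:V(G)\to\{1,\ldots,N\}$, not
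necessarily proper. For a set $S$ of edges, let
$w_S(\kappa)=\prod_{uv\in S}J(\kappa(u),\kappa(v))$. Define
\[ \wt(\kappa)=w_{E(G)}(\kappa)\prod_{v\in V(G)}x_{\kappa(v)},\qquad
   Z(G)=\sum_\kappa \wt(\kappa). \]
The \emph{uniform case} is the specialization $t_1=\cdots=t_N=t$. Taking
$N=2$ instead gives $\mcP_2(G)$ with $y_{12}=1$. In particular,
\begin{equation}\label{eq:spec}
 f(G;q)=3^{|E(G)|}Z(G)\quad\text{when }N=2\text{ and }
 (x_1,x_2,y_1,y_2)=(1,q,\tfrac13,\tfrac23).
\end{equation}

\subsection{Basic Identities}

Let $\theta_A(\kappa)=\prod_{uv\in A}t_{\kappa(u)}$ if every edge of $A$ is
monochromatic under $\kappa$, and let $\theta_A(\kappa)=0$ otherwise.
Expanding the product that defines $w_S$ gives
\begin{equation}\label{eq:expand}
 w_S(\kappa)=\sum_{A\subseteq S}\theta_A(\kappa).
\end{equation}
The next proposition collects standard consequences of this formula.

\begin{prop}\label{prop:basic}
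Let $G$ and $G'$ be graphs with equally many vertices and equally many edges.
\\ (a) If $\Ue_G=\Ue_{G'}$, then $Z(G)=Z(G')$ for all $N$, and
$\mcP_2(G)=\mcP_2(G')$.
\\ (b) $U_G=U_{G'}$ if and only if $Z(G)=Z(G')$ in the uniform case for all
$N$.
\\ (c) If $V_G=V_{G'}$, then $f(G;2)=f(G';2)$.
\end{prop}
\begin{proof}
Summing~\eqref{eq:expand} over colorings, we obtain
\[ Z(G)=\sum_{A\subseteq E(G)}\ \prod_K\ \sum_{i=1}^N
   x_i^{|K|}t_i^{|K|+\nu(K)-1}. \]
Part (a) follows, since $\mcP_2(G)$ is homogeneous of degree $|E(G)|$ in
$y_{11},y_{22},y_{12}$. In the uniform case, the right side is
$\sum_A t^{|A|}p_{\lambda(A)}(x_1,\ldots,x_N)$, where $p_\lambda$ is a
power-sum symmetric polynomial. These power sums are linearly independent for
$N\geq|V(G)|$, which proves (b). When $x_i=1/t_i$, the inner sum depends only
on $\nu(K)$, so $Z(G)$ is an evaluation of $V_G$. For
$(y_1,y_2)=(\frac13,\frac23)$, this choice is $(x_1,x_2)=-\frac32(1,2)$.
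Part (c) now follows from~\eqref{eq:spec} and homogeneity in $x_1,x_2$.
\end{proof}

\subsection{Polynomials for Rooted Graphs}

We write $G_*$ for a graph $G$ with a marked root vertex. Let $Z_i(G_*)$ be
the sum of $\wt(\kappa)$ over the colorings in which the root has color $i$.
For $i\in\{1,2\}$, let $f_i(G_*)$ be the corresponding specialization of
$3^{|E(G)|}Z_i(G_*)$ from~\eqref{eq:spec}. Thus $f(G;q)=f_1(G_*)+f_2(G_*)$.
In these polynomials, each vertex of color $2$ has weight $q$. An edge has
weight $1$ if both ends have color $1$, weight $2$ if both ends have color
$2$, and weight $3$ otherwise.

Call rooted graphs $G_*$ and $G'_*$ \emph{interchangeable} if
$Z_i(G_*)=Z_i(G'_*)$ in the uniform case for all $N$ and $i$.

\begin{prop}\label{prop:replace}
Suppose $G_*$ and $G'_*$ are interchangeable. For any rooted graph $H_*$, the
two graphs obtained by identifying the root of $H_*$ with the root of $G_*$
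or of $G'_*$ have the same $U$-polynomial.
\end{prop}
\begin{proof}
The first graph has $Z=\sum_i Z_i(H_*)Z_i(G_*)/x_i$, and similarly for the
second. Apply Proposition~\ref{prop:basic}(b).
\end{proof}

\section{Equal $U$-Polynomials with Different Extensions}
\label{sec:parity}

Our goal in this section is to solve Problem~\ref{prob:MN}.

\begin{theorem}\label{thm:small}
There are connected simple graphs $G$ and $G'$ on $78$ vertices with
$U_G=U_{G'}$ and $\Ue_G\neq\Ue_{G'}$.
\end{theorem}

\subsection{The Parity Graph}
\label{subsec:parity}

Fix $m\geq2$. Take $2m+2$ vertices, called \emph{terminals}, arranged in
pairs $\{u_a,\ub_a\}$ for $0\leq a\leq m$. A \emph{transversal} is a set
containing exactly one terminal from each pair. It is \emph{even} or
\emph{odd} according to the number of barred terminals it contains. The
\emph{parity graph} $H_m$ consists of the terminals together with one new
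vertex for each of the $2^m$ even transversals $I$. This new vertex is joined
to the members of $I$, and there are no other edges. Note that $H_m$ is
connected.

Given a coloring $\kappa$ of the terminals, let $x^\kappa$ be the product of
their vertex weights, and define
\[ \ell_I(\kappa)=\sum_{i=1}^N x_i\prod_{u\in I}J(i,\kappa(u)),\qquad
   F(\kappa)=x^\kappa\prod_{I\text{ even}}\ell_I(\kappa),\qquad
   D(\kappa)=F(\kappa)-x^\kappa\prod_{I\text{ odd}}\ell_I(\kappa). \]
If $S$ is any set of edges joining terminals, then summing over the colors of
the non-terminals gives
\begin{equation}\label{eq:host}
 Z(H_m\cup S)=\sum_\kappa F(\kappa)w_S(\kappa).
\end{equation}
Let $\sigma_a$ be the transposition of $u_a$ and $\ub_a$. A permutation $\pi$
of $\{1,\ldots,m\}$ acts on the terminals by $u_a\mapsto u_{\pi(a)}$ and
$\ub_a\mapsto\ub_{\pi(a)}$, fixing $u_0$ and $\ub_0$. We write $\kappa\gamma$
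for the composition of a coloring $\kappa$ with a permutation $\gamma$ of the
terminals.

\begin{lemma}\label{lem:parity}
For all $\kappa$, $a$, and $\pi$:
\\ (a) $F(\kappa\pi)=F(\kappa)$ and $D(\kappa)=F(\kappa)-F(\kappa\sigma_a)$.
\\ (b) $D(\kappa\pi)=D(\kappa)$ and $D(\kappa\sigma_a)=-D(\kappa)$. In
particular, $D(\kappa)=0$ if $\kappa(u_a)=\kappa(\ub_a)$.
\\ (c) If a function $h$ on colorings is invariant under $\sigma_a$, then
$\sum_\kappa D(\kappa)h(\kappa)=0$.
\end{lemma}
\begin{proof}
We have $\ell_I(\kappa\gamma)=\ell_{\gamma(I)}(\kappa)$ for $\gamma=\pi$ and
$\gamma=\sigma_a$. The first map preserves the parity of every transversal,
and the second reverses it. This proves (a) and (b). For (c), replacing
$\kappa$ by $\kappa\sigma_a$ negates the sum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Start with $H_6$, which has $14+64=78$ vertices. Let $S_0$ consist of the
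edges joining $u_0$ to the six terminals in pairs $1,2,3$, together with the
edges joining $\ub_0$ to the six terminals in pairs $4,5,6$. Define
\[ S=\{u_1u_2,\,u_2u_3,\,u_1u_3,\,u_4u_5,\,u_5u_6\},\qquad
   S'=\{u_1u_2,\,u_2u_3,\,u_4u_5,\,u_5u_6,\,u_4u_6\}. \]
Each of these sets is a triangle together with a path. Put
$G=H_6\cup S_0\cup S$ and $G'=H_6\cup S_0\cup S'$.

Let $\pi=(1,4)(2,5)(3,6)$ and $\tau=\sigma_0\pi$. The involution $\tau$
preserves $S_0$ and exchanges $S$ with $S'$. Also,
$F(\kappa\tau)=F(\kappa\sigma_0)$. Replacing $\kappa$ by $\kappa\tau$ in
formula~\eqref{eq:host} for $G'$ gives
\[ Z(G)-Z(G')=\sum_\kappa D(\kappa)w_{S_0}(\kappa)w_S(\kappa). \]
Expand $w_S$ by~\eqref{eq:expand}. If some $u_a$ with $1\leq a\leq6$ lies on
no edge of $A$, then $w_{S_0}\theta_A$ is invariant under $\sigma_a$. Such an
$A$ contributes zero by Lemma~\ref{lem:parity}(c). Every remaining $A$
contains both edges of the path and at least two edges of the triangle.

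Let $D_{ij}$ be the sum of $D(\kappa)w_{S_0}(\kappa)$ over the colorings in
which $u_1,u_2,u_3$ have color $i$ and $u_4,u_5,u_6$ have color $j$. Applying
$\tau$ shows that $D_{ji}=-D_{ij}$. Therefore
\begin{equation}\label{eq:small}
 Z(G)-Z(G')=\sum_{i,j}(3t_i^2+t_i^3)\,t_j^2\,D_{ij}
 =\sum_{i<j}(t_i-t_j)\,t_i^2t_j^2\,D_{ij}.
\end{equation}
This vanishes in the uniform case, so $U_G=U_{G'}$.

Now take $N=3$ and $x_3=y_3=1$, so that $t_3=0$. By~\eqref{eq:small} and
Proposition~\ref{prop:basic}(a), it suffices to show that $D_{12}\neq0$. We
compute the coefficient of $x_1^5x_2^4$ in $D_{12}$.

Consider a coloring $\kappa$ occurring in $D_{12}$. Let $s$ be the number of
terminals other than $u_1,\ldots,u_6$ that have color $1$ or $2$. Then
$x^\kappa$ has degree $6+s$ in $x_1,x_2$, and $D(\kappa)=x^\kappa B$, where
\[ B=\prod_{I\text{ even}}(1+\alpha_Ix_1+\beta_Ix_2)
    -\prod_{I\text{ odd}}(1+\alpha_Ix_1+\beta_Ix_2). \]
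Here $\alpha_I$ is $y_1$ raised to the number of terminals of color $1$ in
$I$, and $\beta_I$ is defined in the same way using $y_2$ and color $2$.

Since $B$ has no constant term, only colorings with $s\leq2$ can contribute.
For such a coloring, one of the pairs $4,5,6$ contains no terminal of color
$1$. Changing the choice in that pair shows that the multiset of values
$\alpha_I$ is the same for even and odd $I$. The same holds for $\beta_I$,
using one of the pairs $1,2,3$. So $B$ is divisible by $x_1x_2$, which forces
$s\leq1$. Moreover, $u_0$ and $\ub_0$ must have different colors. Thus only
two colorings contribute: one of $u_0,\ub_0$ has color $1$, while the other
one and all of $\ub_1,\ldots,\ub_6$ have color $3$.

In each product, the coefficient of $x_1x_2$ is
$(\sum\alpha_I)(\sum\beta_I)-\sum\alpha_I\beta_I$. The first term is the same
for both parities. Hence the coefficient of $x_1x_2$ in $B$ is
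\[ \sum_{I\text{ odd}}\alpha_I\beta_I-\sum_{I\text{ even}}\alpha_I\beta_I
  =-\prod_{a=0}^6\bigl(y_{\kappa(u_a)}-y_{\kappa(\ub_a)}\bigr). \]
If $u_0$ has color $1$, this equals $-t_1^4t_2^3$, and
$w_{S_0}(\kappa)=y_1^3$. If $\ub_0$ has color $1$, it equals $t_1^4t_2^3$,
and $w_{S_0}(\kappa)=1$. The coefficient of $x_1^5x_2^4$ in $D_{12}$ is
therefore $t_1^4t_2^3(1-y_1^3)$, which is nonzero. \qed

\section{Separation with Two Colors}
\label{sec:two}

The preceding proof used three colors. To solve Problem~\ref{prob:Mark}, we
need a construction that can be detected with two.

\begin{theorem}\label{thm:two}
There are interchangeable connected simple rooted graphs $\Gamma_*$ and
$\Gamma'_*$, each with $2^{18}+39$ vertices, such that
$f(\Gamma;2)\neq f(\Gamma';2)$. Consequently,
\[ U_\Gamma=U_{\Gamma'},\qquad \mcP_2(\Gamma)\neq\mcP_2(\Gamma'),\qquad
   V_\Gamma\neq V_{\Gamma'}. \]
\end{theorem}

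We first use the parity graph to reduce this theorem to a question about two
small rooted graphs. We then answer that question with graphs on ten
vertices.

\subsection{Reduction to Small Rooted Graphs}

Let $S_*$ be a rooted graph. Call a set $A\subseteq E(S)$ \emph{admissible}
if every non-root vertex lies on an edge of $A$. Let $a(A)$ be the size of
the component of $(V(S),A)$ containing the root, and let $\lambda^-(A)$ be
the partition formed by the sizes of the other components. Treating
$p_2,p_3,\ldots$ as indeterminates, define
\[ \rho(S_*;z)=\sum_{A\text{ admissible}}t^{|A|}z^{a(A)}p_{\lambda^-(A)}. \]
Up to a change of variables, this is the rooted $U$-polynomial of~\cite{AMZ}
with $p_1$ set equal to $0$. For $N=2$ and $i\in\{1,2\}$, we also define the
signed sum
\[ R_i(S_*)=\sum_\kappa(-1)^{n_2(\kappa)}w_{E(S)}(\kappa). \]
Here $\kappa$ ranges over the colorings of $S$ in which the root has color
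$i$, and $n_2(\kappa)$ is the number of non-root vertices of color $2$.

\begin{example}
A rooted triangle has $\rho=(3t^2+t^3)z^3+tzp_2$. A three-vertex path rooted
at its center has $\rho=t^2z^3$, since both edges must be used. For the same
rooted path, $R_1=t_1^2$ and $R_2=t_2^2$.
\end{example}

Suppose $S_*$ and $S'_*$ each have $s\geq1$ non-root vertices. We build a
rooted graph $\Gamma_*(S,S')$ from $H_{2s}$ as follows. Place a copy of $S$
on the terminals $u_0,u_1,\ldots,u_s$ with its root at $u_0$. Place a copy of
$S'$ on the terminals $\ub_0,u_{s+1},\ldots,u_{2s}$ with its root at $\ub_0$.
Finally, add a new root vertex adjacent to $u_0$ and $\ub_0$. Every
permutation $\pi$ of the pairs $1,\ldots,2s$ extends to an automorphism of
$H_{2s}$. So the isomorphism type of $\Gamma_*(S,S')$ does not depend on how
the non-root vertices of $S$ and $S'$ are assigned to $u_1,\ldots,u_{2s}$.

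Put $k=2s+1$, and define
\[ \Pe=\prod_{j\text{ even}}\bigl(x_1y_1^{k-j}+x_2y_2^j\bigr)^{\binom kj},
 \qquad
   \Po=\prod_{j\text{ odd}}\bigl(x_1y_1^{k-j}+x_2y_2^j\bigr)^{\binom kj}, \]
where $0\leq j\leq k$.

\begin{prop}\label{prop:transfer}
Let $\Gamma_*=\Gamma_*(S,S')$ and $\Gamma'_*=\Gamma_*(S',S)$.
\\ (a) If $\rho(S_*;z)=\rho(S'_*;z)$, then $\Gamma_*$ and $\Gamma'_*$ are
interchangeable.
\\ (b) For $N=2$ and $i\in\{1,2\}$,
\[ Z_i(\Gamma_*)-Z_i(\Gamma'_*)=x_iy_i(x_1x_2)^k\,(\Pe-\Po)\,
 \bigl(R_1(S_*)R_2(S'_*)-R_2(S_*)R_1(S'_*)\bigr). \]
\end{prop}
\begin{proof}
Let $E$ be the set of edges in the two placed copies. Up to isomorphism,
$\Gamma'_*$ is obtained from $\Gamma_*$ by replacing $E$ with $\sigma_0(E)$.
Put
\[ \widetilde D(\kappa)=x_i\,J(i,\kappa(u_0))\,J(i,\kappa(\ub_0))\,D(\kappa). \]
The factor multiplying $D(\kappa)$ is invariant under every $\sigma_a$ and
every $\pi$. So parts (b) and (c) of Lemma~\ref{lem:parity} also hold for
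$\widetilde D$. Summing over the colors of the non-terminals and using
Lemma~\ref{lem:parity}(a), we get
\begin{equation}\label{eq:diff}
 Z_i(\Gamma_*)-Z_i(\Gamma'_*)=\sum_\kappa\widetilde D(\kappa)w_E(\kappa).
\end{equation}

To prove (a), work in the uniform case and expand $w_E$
by~\eqref{eq:expand}. If some $u_a$ with $a\geq1$ lies on no edge of $A$,
then $\theta_A$ is invariant under $\sigma_a$, and $A$ contributes zero. Each
remaining $A$ is the union of an admissible set for $S_*$ and an admissible
set for $S'_*$.

Consider any set partition of $\{u_0,\ub_0,u_1,\ldots,u_{2s}\}$ in which
$u_0$ lies in a block of size $b$ and $\ub_0$ lies in a different block of
size $c$. Let $\lambda$ list the sizes of the other blocks. Let
$\Lambda(b,c,\lambda)$ be the sum of $\widetilde D(\kappa)$ over all colorings
of the terminals that are constant on each block. This sum depends only on
$(b,c,\lambda)$, because any two such set partitions are related by some
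$\pi$. Applying $\sigma_0$ shows that
$\Lambda(c,b,\lambda)=-\Lambda(b,c,\lambda)$.

It follows that~\eqref{eq:diff} is the image of $\rho(S_*;z)\rho(S'_*;z')$
under the $\Q[t]$-linear map sending $z^b(z')^cp_\lambda$ to
$\Lambda(b,c,\lambda)$. Under the hypothesis of (a), this product is
symmetric in $z$ and $z'$, so its image is zero.

To prove (b), note that $\widetilde D(\kappa)=0$ unless each pair of terminals
receives both colors. Let $\kappa_0$ give color $1$ to every $u_a$ and color
$2$ to every $\ub_a$. For a transversal $I$ with $j$ barred terminals,
$\ell_I(\kappa_0)=x_1y_1^{k-j}+x_2y_2^j$. Hence
\[ \widetilde D(\kappa_0)=x_iy_i(x_1x_2)^k(\Pe-\Po). \]
Any other coloring $\kappa$ that gives both colors to each pair arises from
$\kappa_0$ by applying $\sigma_a$ for those $a$ with $\kappa(u_a)=2$. Each of
these transpositions negates $\widetilde D$. So the colorings with
$\kappa(u_0)=1$ contribute $\widetilde D(\kappa_0)R_1(S_*)R_2(S'_*)$
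to~\eqref{eq:diff}, and those with $\kappa(u_0)=2$ contribute
$-\widetilde D(\kappa_0)R_2(S_*)R_1(S'_*)$.
\end{proof}

\subsection{Two Rooted Graphs on Ten Vertices}

We use three \emph{tiles}. Each tile is a graph on vertices $a,b,c$ with a
designated entry and exit:
\[ \begin{array}{llcc}
 \text{tile} & \text{edges} & \text{entry} & \text{exit}\\ \hline
 \bL & ab,\ bc & a & c\\
 \bT & ab,\ bc,\ ac & a & c\\
 \bC & ab,\ ac & a & a
\end{array} \]
Given tiles $B_1,B_2,B_3$, form the rooted graph $W(B_1,B_2,B_3)$ from
disjoint copies of them. Join the exit of $B_j$ to the entry of $B_{j+1}$,
reading subscripts modulo $3$, and add a root adjacent to all three entries.
This is a connected simple graph on ten vertices. Its rooted isomorphism type
is unchanged by a cyclic shift of $(B_1,B_2,B_3)$. For the rest of this
section, let
\[ S_*=W(\bT,\bL,\bC),\qquad S'_*=W(\bL,\bT,\bC). \]
Each of these graphs has $13$ edges.

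\begin{lemma}\label{lem:wheel}
We have $\rho(S_*;z)=\rho(S'_*;z)$.
\end{lemma}
\begin{proof}
Abbreviate $\rho(W(B_1,B_2,B_3);z)$ by $[B_1,B_2,B_3]$. We claim that
\begin{equation}\label{eq:tile}
 [\bT,B_2,B_3]=[\bL,B_2,B_3]+(2+t)[\bC,B_2,B_3].
\end{equation}
The admissible sets for $W(\bT,B_2,B_3)$ that omit the edge $ac$ of the first
tile contribute $[\bL,B_2,B_3]$. An admissible set containing $ac$ must also
contain $ab$ or $bc$, since $b$ has no other neighbors. The total weight of
these choices within the tile is $t(2t+t^2)=(2+t)t^2$, and each choice puts
$a,b,c$ in one component.

In $W(\bC,B_2,B_3)$, every admissible set contains both $ab$ and $ac$. These
edges have weight $t^2$, and they also put $a,b,c$ in one component. The two
graphs become identical when the first tile is contracted to a point. So the
choices of edges outside this tile correspond, and they give the same
component sizes. This proves~\eqref{eq:tile}.

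Using~\eqref{eq:tile} and cyclic shifts, we find
\[ \rho(S_*;z)=[\bL,\bL,\bC]+(2+t)[\bC,\bL,\bC],\qquad
   \rho(S'_*;z)=[\bL,\bL,\bC]+(2+t)[\bL,\bC,\bC]. \]
The triples $(\bC,\bL,\bC)$ and $(\bL,\bC,\bC)$ are cyclic shifts of each
other, so the two expressions agree.
\end{proof}

When the colors have different edge weights, the scalar $2+t$
in~\eqref{eq:tile} becomes a diagonal matrix. It can then no longer be moved
from one tile to another.

\begin{lemma}\label{lem:det}
Let $\Theta=t_1^2t_2^2(y_1-y_2)^2(y_1y_2-1)$. Then
\begin{equation}\label{eq:det}
 R_1(S_*)R_2(S'_*)-R_2(S_*)R_1(S'_*)
 =\Theta\cdot\bigl(y_1t_1R_2(S'_*)+y_2t_2R_1(S'_*)\bigr),
\end{equation}
and this polynomial is nonzero at $(y_1,y_2)=(\frac13,\frac23)$.
\end{lemma}
\begin{proof}
For a tile $B$, let $M_B$ be the $2\times2$ matrix whose $(j,l)$ entry sums
$(-1)^{|\kappa^{-1}(2)|}w_{E(B)}(\kappa)$ over the colorings of $B$ with entry
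color $j$ and exit color $l$. Put $\Delta=\diag(t_1,t_2)$. Direct calculation
gives
\[ M_{\bL}=\begin{pmatrix}y_1^2-1&y_2-y_1\\y_2-y_1&1-y_2^2\end{pmatrix},\qquad
   M_{\bC}=\begin{pmatrix}t_1^2&0\\0&-t_2^2\end{pmatrix},\qquad
   M_{\bT}=M_{\bL}+2M_{\bC}+\Delta M_{\bC}. \]
The last formula holds because the edge $ac$ multiplies the $j$th diagonal
entry of $M_{\bL}$ by $y_j$.

Fix the root color $i$. Let $d_j=J(i,j)$ and $Y=\diag(d_1,d_2)$, and regard
$J$ as a symmetric $2\times2$ matrix. The matrix $Q=JY$ accounts for the edge
from one tile to the next, together with the edge from the new entry to the
root. Thus
\[ R_i(W(B_1,B_2,B_3))=\tr(M_{B_1}Q\,M_{B_2}Q\,M_{B_3}Q). \]
Substitute the formula for $M_{\bT}$ and use the cyclic invariance of the
trace. Only the terms involving $\Delta$ survive in the difference:
\[ R_i(S_*)-R_i(S'_*)=\tr(M_{\bL}Q\Psi Q),\qquad\text{where }
 \Psi=M_{\bC}Q\Delta M_{\bC}-\Delta M_{\bC}QM_{\bC}. \]
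The $(j,l)$ entry of $\Psi$ is $(M_{\bC})_{jj}(M_{\bC})_{ll}(t_l-t_j)Q_{jl}$.
Writing $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
we get $\Psi=t_1^2t_2^2(y_1-y_2)\Omega Y$. Next, $Y\Omega Y=d_1d_2\Omega$ and
$J\Omega J=(y_1y_2-1)\Omega$. So
\[ Q\Psi Q=t_1^2t_2^2(y_1-y_2)(y_1y_2-1)\,d_1d_2\,\Omega Y. \]
Since $\tr(M_{\bL}\Omega Y)=(y_1-y_2)(d_1-d_2)$, we conclude that
\[ R_i(S_*)-R_i(S'_*)=\Theta\, d_1d_2(d_1-d_2). \]
This equals $\Theta y_1t_1$ for $i=1$ and $-\Theta y_2t_2$ for $i=2$.
Equation~\eqref{eq:det} follows.

Now set $(y_1,y_2)=(\frac13,\frac23)$. Then $\Theta\neq0$ and
$y_1t_1=y_2t_2=-\frac29$, so it suffices to show that
$R_1(S'_*)+R_2(S'_*)\neq0$. After multiplication by $3^{13}$, this is a signed
sum of integers indexed by the colorings of $S'$. Because $S'$ is connected,
every non-constant coloring contributes a multiple of $3$. The two constant
colorings contribute $1+(-1)^9\,2^{13}$, which is congruent to $2$ modulo $3$.
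So the sum is nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Let $\Gamma_*=\Gamma_*(S,S')$ and $\Gamma'_*=\Gamma_*(S',S)$ for the two
graphs just studied. Here $s=9$ and $k=19$. Each graph is connected and
simple, with $2^{18}+38+1$ vertices, and the two graphs have equally many
edges. They are interchangeable by Lemma~\ref{lem:wheel} and
Proposition~\ref{prop:transfer}(a).

Take $(x_1,x_2,y_1,y_2)=(1,2,\frac13,\frac23)$, and sum the formula in
Proposition~\ref{prop:transfer}(b) over $i$. We have $x_1y_1+x_2y_2\neq0$, and
the last factor is nonzero by Lemma~\ref{lem:det}. It remains to check that
$\Pe\neq\Po$. At this point,
\[ x_1y_1^{k-j}+x_2y_2^j=3^{j-k}\bigl(1+2^{j+1}3^{k-2j}\bigr). \]
The factors $3^{j-k}$ have the same product over even $j$ as over odd $j$,
since $\sum_j(-1)^j\binom kj(j-k)=0$. In the ring of rational numbers with odd
denominator, $1+2^{j+1}3^{k-2j}$ is congruent modulo $4$ to $-1$ when $j=0$
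and to $1$ when $j>0$. The index $j=0$ occurs exactly once, in $\Pe$. Hence
$\Pe/\Po\equiv-1\pmod 4$, and so $\Pe\neq\Po$.

By~\eqref{eq:spec}, $f(\Gamma;2)\neq f(\Gamma';2)$. The remaining assertions
follow from Proposition~\ref{prop:basic} and the fact that $f$ is a
specialization of $\mcP_2$. \qed

\section{Irreducibility and Exponential Families}
\label{sec:irred}

We now show that the information missing from $U_G$ can grow linearly with
the number of vertices.

\begin{theorem}\label{thm:many}
For every $n\geq2^{20}$, there are $2^{\lfloor n/2^{20}\rfloor}$ connected
simple graphs on $n$ vertices that have the same $U$-polynomial and pairwise
distinct polynomials $f(G;q)$. In particular, their polynomials $\mcP_2$ are
pairwise distinct, and so are their extended $U$-polynomials.
\end{theorem}

\subsection{Irreducibility of the Branch Factors}

For a rooted graph $G_*$, define
\begin{equation}\label{eq:def-g}
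 g_1(G_*)=f_1(G_*)+3f_2(G_*),\qquad g_2(G_*)=3f_1(G_*)+2f_2(G_*).
\end{equation}
Suppose the root of $G_*$ is joined by a new edge to an outside vertex of
color $i$. Then $g_i(G_*)$ is the total weight of the colorings of $G$,
including the weight of the new edge. The linear system~\eqref{eq:def-g} has
determinant $-7$, so the pair $(g_1,g_2)$ determines the pair $(f_1,f_2)$.

Now let $G_*$ be formed from disjoint rooted graphs $G_{1*},\ldots,G_{c*}$ by
joining a new root to each of their roots. Once the new root is colored, the
branches can be colored independently. Therefore
\begin{equation}\label{eq:rec}
 f_1(G_*)=\prod_{j=1}^c g_1(G_{j*}),\qquad
 f_2(G_*)=q\prod_{j=1}^c g_2(G_{j*}).
\end{equation}

Recall Eisenstein's Criterion. An integer polynomial of positive degree is
irreducible in $\Q[q]$ if some prime $p$ divides every coefficient except the
leading one, and $p^2$ does not divide the constant term. The next lemma is
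our version of the irreducibility theorem for branch factors in~\cite{LW}.

\begin{lemma}\label{lem:eisen}
Let $G_*$ be a connected rooted graph with $n$ vertices. Then $g_1(G_*)$ and
$g_2(G_*)$ are irreducible in $\Q[q]$. Both have degree $n$, and their
constant terms are $1$ and $3$, respectively.
\end{lemma}
\begin{proof}
Let $e=|E(G)|$. For $0<j<n$, every coloring contributing to the coefficient of
$q^j$ uses both colors on $G$. Since $G$ is connected, such a coloring has an
edge of weight $3$. So these coefficients of $g_1(G_*)$ and $g_2(G_*)$ are
divisible by $3$.

The coefficients of $q^0$ and $q^n$ come from the two constant colorings of
$G$. For $g_2(G_*)$ they are $3$ and $2^{e+1}$, so Eisenstein's Criterion
applies with $p=3$. For $g_1(G_*)$ they are $1$ and $3\cdot2^e$, so the
criterion applies after reversing the coefficient sequence. Reversal
preserves irreducibility for polynomials with nonzero constant term.
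\end{proof}

\begin{example}
For a single edge rooted at one end, $f_1=1+3q$ and $f_2=3q+2q^2$. The branch
factors are $g_1=1+12q+6q^2$ and $g_2=3+15q+4q^2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:many}}

Let $\Gamma^0_*$ and $\Gamma^1_*$ be the rooted graphs of
Theorem~\ref{thm:two}, and let $b=2^{18}+39$ be their number of vertices. For
a nonempty word $\omega=\omega_1\cdots\omega_r$ in the letters $0$ and $1$,
define a rooted graph $K_*(\omega)$ as follows. Take a path $v_1,\ldots,v_r$
with root $v_1$, and join each $v_j$ by an edge to the root of its own copy
of $\Gamma^{\omega_j}_*$. This graph has $r(b+1)$ vertices.

\begin{lemma}\label{lem:decode}
Among words of length $r$, the pair $(f_1(K_*(\omega)),f_2(K_*(\omega)))$
determines $\omega$.
\end{lemma}
\begin{proof}
We use induction on $r$. The branches at the root of $K_*(\omega)$ are
$\Gamma^{\omega_1}_*$ and, if $r>1$, $K_*(\omega_2\cdots\omega_r)$. By
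Lemma~\ref{lem:eisen}, the formulas~\eqref{eq:rec} factor $f_1(K_*(\omega))$
and $f_2(K_*(\omega))/q$ into irreducible polynomials. Unique factorization in
$\Q[q]$ determines these factors up to order and scalar multiples. The
constant terms fix the scalars. The degrees fix the order, since
$b\neq(r-1)(b+1)$.

We thus recover $(g_1,g_2)$, and hence $(f_1,f_2)$, for each branch. Since
$f(\Gamma^0;q)\neq f(\Gamma^1;q)$, the first branch reveals $\omega_1$. The
induction hypothesis gives the remaining letters.
\end{proof}

The final step removes the need for a root. Let $r=\lfloor n/2^{20}\rfloor$
and $h=n-r(b+1)$. Since $2(b+1)<2^{20}$, we have $h>r(b+1)$. For each word
$\omega$ of length $r$, let $G(\omega)$ be the unrooted graph obtained by
attaching $h$ leaves to the root of $K_*(\omega)$. This is a connected simple
graph on $n$ vertices. By Proposition~\ref{prop:replace}, changing one letter
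of $\omega$ does not affect its $U$-polynomial. So all $2^r$ graphs
$G(\omega)$ have the same $U$-polynomial.

Each leaf contributes the factor $1+3q$ if the root has color $1$, and the
factor $3+2q$ if the root has color $2$. Hence
\[ f(G(\omega);q)=(1+3q)^hf_1(K_*(\omega))+(3+2q)^hf_2(K_*(\omega)). \]
Suppose $f(G(\omega);q)=f(G(\omega');q)$, and put
$\delta_i=f_i(K_*(\omega))-f_i(K_*(\omega'))$. Then
$(1+3q)^h\delta_1=-(3+2q)^h\delta_2$. The two linear polynomials are coprime,
so $(1+3q)^h$ divides $\delta_2$. But $\delta_2$ has degree at most
$r(b+1)<h$. Therefore $\delta_2=\delta_1=0$, and Lemma~\ref{lem:decode} gives
$\omega=\omega'$. The last assertion of the theorem follows from
Proposition~\ref{prop:basic}(a). \qed

\section{Further Consequences and Questions}
\label{sec:further}

\subsection{Equivalent Invariants}

Merino and Noble~\cite{MN} proved that $\Ue_G$, the extended Tutte symmetric
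function, and the extended polychromate determine one another. The same is
true of the three unextended invariants~\cite{NW,Sar}. So our theorems also
show that the extended polychromate is strictly stronger than the
polychromate on connected simple graphs, and likewise for the two Tutte
symmetric functions. Theorem~\ref{thm:two} further shows that the result
of~\cite{AMWZ} on generalized degree polynomials of trees fails for general
graphs. It fails even if the chromatic symmetric function is replaced by the
full Tutte symmetric function.

\subsection{Highly Connected Examples}

The graphs in Theorem~\ref{thm:many} have many bridges, but these can be
avoided.

\begin{cor}
For every $c\geq1$ and $n\geq2^{20}$, there are
$2^{\lfloor n/2^{20}\rfloor}$ simple $c$-connected graphs on $n+c$ vertices
with the same $U$-polynomial and pairwise distinct polynomials $\mcP_2$.
\end{cor}
\begin{proof}
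If a color class has $n_i$ vertices and contains $e_i$ edges of $G$, then it
contains $\binom{n_i}{2}-e_i$ edges of the complement of $G$. So
complementation preserves both equality and inequality of the polynomials
$Z$, in the uniform case and also for $N=2$. The same is true of adding $c$
isolated vertices, which multiplies $Z$ by $(x_1+\cdots+x_N)^c$.

Take each graph from Theorem~\ref{thm:many}, complement it, add $c$ isolated
vertices, and complement again. The resulting graphs have $c$ vertices
adjacent to all other vertices, so they are $c$-connected. The claims follow
from Proposition~\ref{prop:basic}(b) and~\eqref{eq:spec}.
\end{proof}

\subsection{Remaining Questions}

By Theorem~\ref{thm:small} and the search in~\cite{Mark}, the smallest simple
graphs answering Problem~\ref{prob:MN} have between $11$ and $78$ vertices.
We have not tried to minimize the graphs in Theorems~\ref{thm:two}
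and~\ref{thm:many}, and we expect much smaller examples to exist. Both of our
constructions rely on triangles. We do not know whether $U_G$ determines
$\Ue_G$, or even $\mcP_2(G)$, when $G$ is triangle-free.

\end{document}
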